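\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hD}{\widehat D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\QED{\hfill$\blacksquare$\goodbreak\medskip}

\begin{document}

\title{Nonexistence of rotating solitons of the Einstein--Yang--Mills equations}
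\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We prove that stationary, asymptotically
flat Einstein--Yang--Mills solitons are static and purely magnetic, for every
compact gauge group and without spatial symmetry. This settles a conjecture of
van der Bij and Radu. We also prove that black holes with a connected,
non-rotating, bifurcate horizon are static and that their electric field is
abelian. Ergoregions are allowed if, near each of their points, some symmetry of
the solution is timelike or the connection is analytic.}
\bigskip

\noindent{\footnotesize{\it Key Words:} Einstein--Yang--Mills equations,
nonexistence, staticity, Rellich theorem, unique continuation, reducible
connections.}

\noindent{\footnotesize{\it 2020 Mathematics Subject Classification:} 83C20,
83C57, 53C07, 35B60.}

\section*{Introduction}
Let $(\M,g)$ be an oriented and time-oriented spacetime of dimension four, and
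let $G$ be a compact Lie group whose Lie algebra $\g$ carries an invariant scalar
product. We consider connections $A$ on a principal $G$-bundle over $\M$, with
curvature $F$ and covariant derivative $D$, such that
\begin{equation}\label{eq:EYM}
D^\mu F_{\mu\nu}=0,\qquad
\Ric_{\mu\nu}=2\la F_{\mu\alpha},F_\nu{}^\alpha\ra
-\tfrac12\la F_{\alpha\beta},F^{\alpha\beta}\ra\, g_{\mu\nu}.
\end{equation}
All objects are smooth. A Killing field $K$, possibly defined only locally, is
called a \emph{symmetry} if
\begin{equation}\label{eq:sym}
F(\cdot,K)=D\Phi
\end{equation}
for some section $\Phi$ of the adjoint bundle. This means that the flow of $K$
preserves $A$ up to gauge transformations. We call $\Phi$ a \emph{potential} of
$K$. It is the component $A_0$ in a gauge in which $A$ is invariant.

We are concerned with solutions that have a complete symmetry $K$ and a connected
spacelike hypersurface $\Sigma$, with compact and possibly empty boundary, with
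the following properties.
\begin{itemize}
\item[(A1)] $K$ vanishes on $\de\Sigma$ and is transverse to
$\Sigma\setminus\de\Sigma$. Its flow identifies
$\R\times(\Sigma\setminus\de\Sigma)$ with an open set $\X\subset\M$, the
\emph{exterior}, in which $K=\de_t$.
\item[(A2)] $\Sigma$ is the union of a compact set and an end
$\{x\in\R^3: r=|x|>R\}$. On the end, $F$ is square integrable and
$g_{\mu\nu}=\eta_{\mu\nu}+O_2(r^{-\tau})$ for some $\tau\in(\frac12,1]$.
\item[(A3)] $\Sigma$ is maximal and simply connected.
\end{itemize}
Here $\eta$ is the Minkowski metric, and $O_k(r^{-\tau})$ denotes a function whose
derivatives of order $j\le k$ are $O(r^{-\tau-j})$. The solution is a
\emph{soliton} if $\de\Sigma=\emptyset$. Otherwise it is a \emph{non-rotating
black hole}, and $\de\Sigma$ is the bifurcation surface of its horizon.
Condition (A3) can be arranged under the usual causality assumptions, see
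Remark \ref{rem:A3}. The solution is \emph{static} if $K$ is orthogonal to
$\Sigma$, and \emph{purely magnetic} if $F(\cdot,K)=0$ in $\X$.

For $G=SU(2)$, static solitons were discovered by Bartnik and McKinnon \cite{BM}.
Existence proofs for these and for the corresponding coloured black holes are in
\cite{SmW}, \cite{SWY}; see also the survey \cite{VG}. In spherical symmetry a
non-abelian $SU(2)$ solution has no electric field \cite{EG}, \cite{BP}. Without
spatial symmetry, Sudarsky and Wald \cite{SW1}, \cite{SW2} showed that solitons
and non-rotating black holes on a trivial $SU(2)$-bundle are static and purely
magnetic \emph{provided that} the electric charge or the limit of $|\Phi|$ at
infinity vanishes.

This proviso cannot be dropped at the linearized level. Brodbeck, Heusler,
Straumann and Volkov \cite{BHSV} found charged rotating perturbations of the
Bartnik--McKinnon solitons. They also found a two-parameter family of non-static
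perturbations of the coloured black holes. Rotating black holes were then computed
numerically in \cite{KK}, but no rotating soliton appeared. Van der Bij and Radu
\cite{BR} conjectured that none exists. They observed, within an axially symmetric
ansatz, that a non-zero limit of $|\Phi|$ formally makes the magnetic potentials
oscillate at infinity, and they left the proof open.

We shall use the following condition.
\begin{itemize}
\item[(H)] For every $p\in\X$, either some symmetry defined near $p$ is timelike
at $p$, or $A$ is real analytic near $p$ in some chart and gauge.
\end{itemize}
It holds when $K$ is timelike in $\X$, and it holds for analytic solutions. It
also holds for axially symmetric solutions whose two Killing fields have a
timelike linear combination at each point. The last class allows ergoregions and
contains the whole ansatz of \cite{BR}. Our first theorem proves the conjecture.

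\begin{Theorem}\label{th:sol}
Let $G$ be any compact Lie group. Every soliton satisfying {\rm(H)} is static and
purely magnetic, and $\Sigma$ is totally geodesic. In particular its angular
momentum and its electric charge vanish.
\end{Theorem}

A black hole can carry an abelian electric field, which has to be separated from
the rest. Let $\xi_1,\dots,\xi_m$ be an orthonormal basis of the space of parallel
sections of the adjoint bundle over $\X$, and write
\begin{equation}\label{eq:split}
F=F^\perp+\sum_{a=1}^m f_a\,\xi_a,\qquad f_a=\la F,\xi_a\ra .
\end{equation}
The $f_a$ are Maxwell fields. We say that $A$ is \emph{irreducible} if $m=0$.

\begin{Theorem}\label{th:bh}
Let $G$ be any compact Lie group, and consider a non-rotating black hole
satisfying {\rm(H)}.
\begin{itemize}
\item[(i)] If $A$ is irreducible, the solution is static and purely magnetic,
whatever the number of components of $\de\Sigma$.
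\item[(ii)] If $\de\Sigma$ is connected, the solution is static and
$F^\perp(\cdot,K)=0$.
\end{itemize}
\end{Theorem}

Thus, under (H), the staticity theorem of Sudarsky and Wald needs no assumption on
the charge or on the potential. We can also remove spherical symmetry from the
results of \cite{EG}, \cite{BP}.

\begin{Corollary}\label{cor:RN}
Let $G=SU(2)$. A non-rotating black hole with connected horizon which satisfies
{\rm(H)} is either purely magnetic or an embedded Reissner--Nordstr\"om solution.
\end{Corollary}

The main ingredient is a statement about the Yang--Mills equation alone.

\begin{Theorem}\label{th:red}
Let $A$ satisfy $D^\mu F_{\mu\nu}=0$ and {\rm(H)} on a connected, simply connected
spacetime $\X$. Suppose that $\X$ contains a region $\R\times\{r>R\}$ in which
$\de_t$ is a symmetry with potential $\Phi$ and, for some $\delta\in(0,1)$,
\begin{equation}\label{eq:decay}
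g_{\mu\nu}=\eta_{\mu\nu}+O_2(r^{-\delta}),\qquad |F|=O(r^{-1-\delta}).
\end{equation}
Then there is a parallel section $\xi$ over $\X$ such that $|\Phi-\xi|\to0$ as
$r\to\infty$. In particular, if $A$ is irreducible then $|\Phi|\to0$.
\end{Theorem}

Theorem \ref{th:red} also applies to rotating black holes. It shows that the
boundary condition $A_0\to0$ used in \cite{KK} is forced by the equations.

\begin{Remark}\label{rem:A3}
Asymptotically flat maximal hypersurfaces exist when $K$ is everywhere timelike
\cite{BCO}. More generally they exist in strongly causal stationary spacetimes
with a slice of compact interior, if there is no black or white hole, or if the
horizon is bifurcate {\rm[\cite{CW1}, Theorems 4.1 and 4.2]}. These results
assume weighted H\"older bounds on the second derivatives in {\rm(A2)}. A globally
hyperbolic exterior is simply connected under the null energy condition
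\cite{CW2}, which \eqref{eq:EYM} implies. We use these facts only to justify
{\rm(A3)}.
\end{Remark}

\begin{Remark}
We assume no gauge condition, no asymptotic expansion of $A$ and no triviality of
the bundle. Condition {\rm(H)} enters only through Lemma \ref{lem:ext}. We do not
treat degenerate horizons, nor non-analytic solutions with an ergoregion in which
no symmetry is timelike.
\end{Remark}

The proofs rest on reading the nonlinear equation as a linear one. If $\Phi$ is
close to an adjoint orbit, we let $\xi$ be its projection on that orbit. The
quantity $u=[\xi,F]$ then satisfies a closed linear differential inequality, and
no gauge has to be chosen (Lemma \ref{lem:lin}). In this inequality
$-(\ad\Phi)^2$ acts on $u$ as a potential with a positive lower bound. Such a
potential admits no decaying solution at infinity and no regular solution at a
horizon. So $u=0$ there, and $\xi$ is parallel. Unique continuation extends $\xi$
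to $\X$. Subtracting it from $\Phi$ removes the boundary terms from the integral
identity of \cite{SW2}.

The idea that $A_0$ produces oscillations goes back to Julia and Zee \cite{JZ}.
The closest rigorous arguments we know concern Maxwell fields that do not inherit
the stationarity of the metric. These were excluded in \cite{CNTV} by a theorem of
Rellich type, and in \cite{Tod} by an analysis at the horizon.

Section \ref{S:prel} contains the linear inequality and the continuation results.
Theorem \ref{th:red} is proved in Section \ref{S:inf}. Solitons are treated in
Section \ref{S:sol} and black holes in Section \ref{S:bh}.

\section{Preliminaries and continuation lemmata}\label{S:prel}
In this section we use only the Yang--Mills equation. Norms of tensors are
Euclidean norms of their coordinate components, and $\Box=D^\mu D_\mu$. The
Yang--Mills equation and the Bianchi identity give
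\begin{equation}\label{eq:Weitz}
\Box F=[F,F]+\Rm*F,
\end{equation}
where each term on the right stands for a fixed linear combination of metric
contractions. For any section $\xi$ of the adjoint bundle, the Jacobi identity
then shows that $u=[\xi,F]$ satisfies
\begin{equation}\label{eq:boxu}
\Box u=[u,F]+[F,u]+\Rm*u+2[D^\mu\xi,D_\mu F]+[\Box\xi,F].
\end{equation}

Let $K$ be a symmetry with potential $\Phi$. Near a point where $K\ne0$, choose
coordinates with $K=\de_t$. By solving an ordinary differential equation along the
orbits we find a gauge with $A_0=\Phi$. Then \eqref{eq:sym} reads
$\de_tA_\mu=0$, and we call such a gauge \emph{invariant}. A tensor $Z$ with values
in the adjoint bundle is \emph{invariant} if its components in such a gauge do not
depend on $t$. Equivalently,
\begin{equation}\label{eq:inv}
D_KZ+\nabla K\cdot Z=[\Phi,Z],
\end{equation}
where $\nabla K$ acts on the tensor indices as in the Lie derivative. By
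continuity \eqref{eq:inv} also holds at the zeros of $K$. The fields $F$ and
$\Phi$ are invariant, and $D$ preserves invariance.

Let $\calO\subset\g$ be an adjoint orbit, which is a compact submanifold. Its
tangent space at $Y$ is $\operatorname{im}\ad Y$ and its normal space is
$\ker\ad Y$. There is $\lambda>0$ such that $|[Y,Z]|\ge2\lambda|Z|$ for
$Y\in\calO$ and $Z\in\operatorname{im}\ad Y$. We fix an invariant tubular
neighbourhood $\calO^*$ of $\calO$, with nearest point projection $\pi$. We take
it so thin that $\pi$ is smooth up to its closure and
$\|\ad(X-\pi(X))\|\le\lambda$ for $X\in\calO^*$. Since $\pi$ is equivariant, it
acts on sections of the adjoint bundle.

\begin{Lemma}\label{lem:lin}
Suppose that $\Phi$ takes values in $\calO^*$ on a coordinate domain where $g$,
$g^{-1}$, $K$, $\nabla K$ and $F$ are bounded. Put
$$
\xi=\pi(\Phi),\qquad u=[\xi,F].
$$
Then $u$ is invariant, and
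\begin{gather}
|D\xi|\le C|u|,\qquad |[\Phi,u]|\ge\lambda|u|,\label{eq:lin1}\\
|\Box u|\le C\big(|F|+|DF|+|\Rm|\big)\big(|u|+|Du|\big).\label{eq:lin2}
\end{gather}
\end{Lemma}
\proof Invariance is clear. The components of $u$ lie in
$\operatorname{im}\ad\xi$, which gives the second inequality in \eqref{eq:lin1}.

Let $X\in\calO^*$ and $Y=\pi(X)$. The map $\pi$ is constant on each normal disc,
so $d\pi_X$ vanishes on $\ker\ad Y$. Let $J_Y$ be the inverse of $\ad Y$ on
$\operatorname{im}\ad Y$, extended by zero on $\ker\ad Y$. It is smooth in $Y$,
because $\ad Y$ has constant rank on $\calO$. Hence $L(X)=d\pi_X\circ J_Y$ is
smooth and equivariant, and $d\pi_X(Z)=L(X)[Y,Z]$ for all $Z\in\g$. By
\eqref{eq:sym},
$$
D_\mu\xi=d\pi_\Phi(D_\mu\Phi)=L(\Phi)\,u_{\mu\nu}K^\nu .
$$
It follows that $|D\xi|\le C|u|$ and, after one differentiation, that
$|D^2\xi|\le C(|u|+|Du|)$. Inserting these bounds in \eqref{eq:boxu} yields
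\eqref{eq:lin2}.
\QED

The next lemma is H\"ormander's uniqueness theorem, coupled with a transport
inequality in the manner of \cite{AIK}.

\begin{Lemma}\label{lem:uc}
Let $a$ be a Riemannian or Lorentzian metric, $f$ a function and $Y$ a vector
field, defined near $p\in\R^n$. Assume that at $p$ we have $a^{-1}(df,df)>0$,
$Yf\neq0$ and
\begin{equation}\label{eq:pc}
\nabla^2f(X,X)<0\quad\textrm{for all real $X\ne0$ with }a(X,X)=df(X)=0 .
\end{equation}
Let $u,v$ be smooth vector valued functions which vanish on $\{f<f(p)\}$ and
satisfy
$$
|a^{ij}\de_i\de_ju|+|Yv|\le C\big(|u|+|\de u|+|v|\big).
$$
Then $u$ and $v$ vanish near $p$.
\end{Lemma}
\proof The operator is real and of second order, and the level set of $f$ is
non-characteristic. Hence \eqref{eq:pc} says that this level set, oriented by
$-f$, is strongly pseudo-convex. By [\cite{Ho}, Sections 28.2--28.3] there are a
neighbourhood $\omega$ of $p$ and a function $\varphi$ with the following
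properties. We have $\varphi(p)=0$, the differential $d\varphi(p)$ is a non-zero
multiple of $df(p)$, and $\varphi<0$ on $\omega\cap\{f\ge f(p)\}\setminus\{p\}$.
Moreover, in $L^2$ norms,
$$
s^3\|e^{s\varphi}w\|^2+s\|e^{s\varphi}\de w\|^2
\le C\|e^{s\varphi}a^{ij}\de_i\de_jw\|^2
$$
for all $w\in C^\infty_c(\omega)$ and all large $s$. We shrink $\omega$ so that
$|Y\varphi|\ge c>0$. With $z=e^{s\varphi}w$ we have
$e^{s\varphi}Yw=Yz-s(Y\varphi)z$. Multiplying by $z$ and integrating by parts
gives
$$
s^2\|e^{s\varphi}w\|^2\le C\|e^{s\varphi}Yw\|^2 .
$$
Take $\chi\in C_c^\infty(\omega)$ equal to $1$ near $p$. We apply the two
estimates to the components of $\chi u$ and $\chi v$ respectively, add them, and
absorb the lower order terms. The terms containing derivatives of $\chi$ are
supported in $\{\varphi\le-c_0\}$ for some $c_0>0$. Therefore
$\|e^{s\varphi}\chi u\|+\|e^{s\varphi}\chi v\|\le Ce^{-c_0s}$, and we let
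$s\to\infty$.
\QED

For anti-self-dual connections, a result like the following one is
[\cite{DK}, Lemma 4.3.21].

\begin{Lemma}\label{lem:ext}
Let $A$ be a Yang--Mills connection satisfying {\rm(H)} on a connected, simply
connected spacetime $\X$. Then every parallel section of the adjoint bundle over a
connected open subset extends to a parallel section over $\X$.
\end{Lemma}
\proof Let $d(p)$ be the dimension of the space of germs of parallel sections at
$p$, and let $d_0$ be the maximum of $d$. Linearly independent parallel sections
are independent at each point. So $\Omega=\{d=d_0\}$ is open, and the germs form a
locally constant sheaf on $\Omega$. By monodromy it is enough to prove that
$\Omega=\X$. If this fails, we choose $p\in\de\Omega$.

\medskip\noindent
{\bf Case 1: some symmetry is timelike at $p$.}\\
Take coordinates $(t,y)\in I\times B$ centred at $p$, with $I$ an interval and
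$B\subset\R^3$ a ball, in which this symmetry is $\de_t$ and is timelike. Take
also an invariant gauge. Then $d$ is independent of $t$, so
$\Omega\cap(I\times B)=I\times\Omega'$. We pick $y_1\in\Omega'$ close to $0$ and
let $B'$ be the largest ball in $\Omega'$ centred at $y_1$. Then
$\overline{B'}\subset B$, and there is a point $y_0\in\de B'\setminus\Omega'$.

Let $\xi=(\xi_1,\dots,\xi_{d_0})$ be a basis of parallel sections on
$I\times B'$. Since $\de_t$ preserves parallel sections, $\de_t\xi=M\xi$ for a
constant matrix $M$. Put $Y=(y-y_1)\cdot\de_y$. We extend $\xi$ to a slightly
larger concentric ball by radial parallel transport, so that $D_Y\xi=0$. The
relation $\de_t\xi=M\xi$ persists. Define
$$
u=[\xi,F],\qquad b_\mu=D_\mu\xi,\qquad v=(b,\de b).
$$
These vanish on $I\times B'$, and $\de_t$ acts on each of them by $M$.
Differentiating $D_Y\xi=0$ gives
$$
Yb_\mu+[A(Y),b_\mu]=Y^\nu u_{\mu\nu}-(\de_\mu Y^\nu)b_\nu .
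$$
This equation, its first derivatives and \eqref{eq:boxu} imply that on $\{t=0\}$
$$
|g^{ij}\de_i\de_ju|+|Yv|\le C\big(|u|+|\de_yu|+|v|\big).
$$
The matrix $(g^{ij})_{1\le i,j\le3}$ is positive definite because $\de_t$ is
timelike, so condition \eqref{eq:pc} is void. Lemma \ref{lem:uc} with
$f=|y-y_1|^2$ shows that $b=0$ near $y_0$ for $t=0$, and hence for all $t\in I$.
Thus $y_0\in\Omega'$, a contradiction.

\medskip\noindent
{\bf Case 2: $A$ is analytic near $p$.}\\
In the same way we choose a four-dimensional coordinate ball in $\Omega$ which
touches $\de\Omega$, and we extend a basis $\xi$ of parallel sections by radial
parallel transport. The extension is analytic. So $D\xi=0$ on a larger ball, which
is again a contradiction.
\QED

\section{Proof of Theorem \ref{th:red}}\label{S:inf}
We need a theorem of Rellich type for systems with a long range metric. The method
is Kato's \cite{Ka}; see \cite{IU} for scalar magnetic operators. We give the
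proof in the form required here.

\begin{Lemma}\label{lem:Rel}
Let $\delta\in(0,1)$, and let $h$ be a Riemannian metric on $\{r>R\}\subset\R^3$
with $h_{ij}=\delta_{ij}+O_1(r^{-\delta})$ and $|dr|_h=1$. Let $\hD$ be a metric
connection on a Euclidean vector bundle, with curvature $O(r^{-1-\delta})$ and
Laplacian $\Delta$. Let $W$ be a bounded symmetric endomorphism with
$\hD W=O(r^{-1-\delta})$. Suppose that a section $u$ satisfies, with $c>0$,
\begin{gather*}
|\Delta u+Wu|\le Cr^{-1-\delta}\big(|u|+|\hD u|\big),\qquad
\la Wu,u\ra\ge c|u|^2,\\
|u|+|\hD u|=O(r^{-1-\delta}).
\end{gather*}
Then $u=0$ for large $r$.
\end{Lemma}
\proof The gradient flow of $r$ identifies the spheres $S_r$ and gives
$$
h=dr^2+\gamma_r,\qquad
\de_r\gamma_r=2\nabla^2r=\tfrac2r\gamma_r+O(r^{-1-\delta}).
$$
A prime on a section denotes the radial covariant derivative. We write $\hD_S$ and
$\Delta_S$ for the connection and the Laplacian on $S_r$, and we set
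$$
(w,z)=r^{-2}\int_{S_r}\la w,z\ra\,dS,\qquad \|w\|^2=(w,w).
$$
The logarithmic derivative of the measure $r^{-2}dS$ is $O(r^{-1-\delta})$.

The section $v=ru$ satisfies
$|v''+\Delta_Sv+Wv|\le Cr^{-1-\delta}(|v|+|\hD v|)$. For $m\ge0$ we put
$$
\psi=mr^{-2/5},\qquad w=\exp\big(\tfrac53mr^{3/5}\big)\,v .
$$
From now on all constants are independent of $m$. We have
\begin{equation}\label{eq:w}
w''+\Delta_Sw+Ww+\psi^2w=2\psi w'+\psi'w
+O(r^{-1-\delta})\big((1+\psi)|w|+|\hD w|\big).
\end{equation}
Define
\begin{align*}
E_m&=\|w'\|^2+(Ww,w)+\psi^2\|w\|^2-\|\hD_Sw\|^2,\\
N_m&=\|w'\|^2+(1+\psi^2)\|w\|^2+\|\hD_Sw\|^2 .
\end{align*}
The bound on the curvature and an integration by parts on $S_r$ give
$$
\frac{d}{dr}\|\hD_Sw\|^2=-2(\Delta_Sw,w')-\frac2r\|\hD_Sw\|^2
+O(r^{-1-\delta})N_m .
$$
Using \eqref{eq:w} and $r\psi'=-\frac25\psi$, we obtain
\begin{equation}\label{eq:E}
rE_m'=4r\psi\|w'\|^2-\tfrac45\psi(w,w')-\tfrac45\psi^2\|w\|^2
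+2\|\hD_Sw\|^2+O(r^{-\delta})N_m .
\end{equation}

\medskip\noindent
{\bf Step 1:} {\it $E_0\le0$ for large $r$.}\\
By \eqref{eq:E} with $m=0$,
$$
r^{1-\delta}(r^\delta E_0)'=\delta\|v'\|^2+\delta(Wv,v)+(2-\delta)\|\hD_Sv\|^2
+O(r^{-\delta})N_0 ,
$$
which is non-negative for large $r$. The decay of $u$ gives
$E_0=O(r^{-2\delta})$. So $r^\delta E_0$ is eventually non-decreasing and tends
to $0$.

\medskip\noindent
{\bf Step 2:} {\it There is $R_1$ such that, for every $m\ge1$, the function
$H_m=rE_m-r^{1/4}\|w\|^2$ is non-decreasing on $[R_1,\infty)$.}\\
By \eqref{eq:E},
\begin{align*}
H_m'={}&(1+4r\psi)\|w'\|^2+(Ww,w)+\tfrac15\psi^2\|w\|^2+\|\hD_Sw\|^2\\
&-\big(\tfrac45\psi+2r^{1/4}\big)(w,w')+O\big(r^{-\delta}+r^{-3/4}\big)N_m .
\end{align*}
The mixed term is at most
$$
2r^{3/5}\|w'\|^2+\big(r^{-3/5}\psi^2+r^{-1/10}\big)\|w\|^2
$$
in absolute value, and $r\psi\ge r^{3/5}$. Hence
$H_m'\ge(\min\{c,\frac15\}-o(1))N_m$ as $r\to\infty$, uniformly in $m\ge1$.

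\medskip\noindent
{\bf Step 3:} {\it Conclusion.}\\
In terms of $v$,
\begin{equation}\label{eq:H}
r^{-1}\exp\big(-\tfrac{10}3mr^{3/5}\big)H_m
=E_0+2\psi(v,v')+\big(2\psi^2-r^{-3/4}\big)\|v\|^2 .
\end{equation}
Assume that $\|v\|>0$ at some $r_0\ge R_1$. By \eqref{eq:H} we can fix $m$ so
large that $H_m(r_0)>0$. Then $H_m>0$ on $[r_0,\infty)$ by Step 2. For large $r$
we have $E_0\le0$ and $2\psi^2=2m^2r^{-4/5}\le r^{-3/4}$, so \eqref{eq:H} forces
$(v,v')>0$. For such $r$ it follows that $\|v\|>0$ and
$(\|v\|^2)'\ge-Cr^{-1-\delta}\|v\|^2$. Therefore $\|v\|$ stays bounded away from
zero, which contradicts $v=O(r^{-\delta})$.
\QED

\bigskip\noindent
\textbf{Proof of Theorem \ref{th:red}}\\
{\bf Step 1:} {\it The limit orbit.}\\
By \eqref{eq:sym} and \eqref{eq:decay}, $|D\Phi|=O(r^{-1-\delta})$. The conjugacy
class of $\Phi$ is a point of the complete metric space $\g/G$, and it does not
depend on $t$. Along a curve it moves by at most the integral of $|D\Phi|$. Two
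points of $\{r\ge\rho\}$ can be joined by a radial segment and an arc of a great
circle, on which this integral is $O(\rho^{-\delta})$. So there is an orbit
$\calO$ with $\operatorname{dist}(\Phi,\calO)\to0$ as $r\to\infty$. In particular
$\Phi$ is bounded. We increase $R$ and define $\xi$ and $u$ as in
Lemma \ref{lem:lin}. Then $|\Phi-\xi|\to0$.

\medskip\noindent
{\bf Step 2:} {\it Reduction to an equation of Helmholtz type.}\\
Let $Z$ be an invariant two-form. We regard its coordinate components on $\{t=0\}$
as a section of a sum of copies of the adjoint bundle. In an invariant gauge put
$B=\ad\Phi$ and $d_i=\de_i+\ad A_i$. The Christoffel symbols, their derivatives
and $d_iB$ are $O(r^{-1-\delta})$. Hence
$$
\Box Z=g^{ij}d_id_jZ+2g^{0i}Bd_iZ+g^{00}B^2Z
+O(r^{-1-\delta})\Big(|Z|+\sum_i|d_iZ|\Big).
$$
Define $\theta_j=O_1(r^{-\delta})$ by $g^{ij}\theta_j=g^{0i}$. Let
$\hD_i=d_i+\theta_iB$, which is induced by the $G$-connection
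$\widehat A_i=A_i+\theta_i\Phi$. The curvature of $\widehat A$ is
$$
F_{ij}+(\de_i\theta_j-\de_j\theta_i)\Phi+\theta_jD_i\Phi-\theta_iD_j\Phi
=O(r^{-1-\delta}).
$$
We make $r$ a distance function by a conformal change, as in \cite{AKS}:
$$
\chi=g^{ij}\de_ir\,\de_jr,\qquad h^{ij}=\chi^{-1}g^{ij},\qquad
W=-\chi^{-1}\big(g^{ij}\theta_i\theta_j-g^{00}\big)B^2 .
$$
Both $\chi$ and $g^{ij}\theta_i\theta_j-g^{00}$ are $1+O_1(r^{-\delta})$, and $B$
is skew-symmetric. Thus $h$, $\hD$ and $W$ are as in Lemma \ref{lem:Rel}, and
\begin{equation}\label{eq:Helm}
\chi^{-1}\Box Z=\Delta Z+WZ+O(r^{-1-\delta})\big(|Z|+|\hD Z|\big).
\end{equation}
Moreover $|Z|+|DZ|$ and $|Z|+|\hD Z|$ are comparable.

\medskip\noindent
{\bf Step 3:} {\it $|DF|=O(r^{-1-\delta})$.}\\
From \eqref{eq:Weitz} and \eqref{eq:Helm} we get
$|\Delta F|\le C(|F|+|\hD F|)$. Let $B_1(x)$ be a unit ball with $|x|$ large. On
it the curvature of $\widehat A$ is uniformly small. So Uhlenbeck's theorem
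[\cite{Uh}, Theorem 1.3] provides a $W^{2,6}$ change of gauge after which
$\|\widehat A\|_{W^{1,6}(B_1(x))}\le1$. In that gauge $\widehat A$ is bounded and
$$
|h^{ij}\de_i\de_jF|\le C\big(|\de F|+(1+|\de\widehat A|)|F|\big).
$$
The interior $L^6$ estimate and interpolation give
$\|F\|_{W^{2,6}(B_{1/2}(x))}\le C\sup_{B_1(x)}|F|$. The claim follows from the
embedding $W^{2,6}\subset C^1$.

\medskip\noindent
{\bf Step 4:} {\it Conclusion.}\\
By Step 3 and \eqref{eq:lin1}, we have $|u|+|\hD u|=O(r^{-1-\delta})$ and
$\la Wu,u\ra\ge\frac12\lambda^2|u|^2$ for large $r$. By \eqref{eq:lin2} and
\eqref{eq:Helm}, $u$ satisfies the differential inequality of
Lemma \ref{lem:Rel}. Hence $u=0$ for large $r$, first at $t=0$ and then for all
$t$ by invariance. In that region $\xi$ is parallel, by \eqref{eq:lin1}.
Lemma \ref{lem:ext} extends it to $\X$.
\QED

\section{Solitons}\label{S:sol}
From now on \eqref{eq:EYM} and (A1)--(A3) hold. Let $n$ be the unit normal of
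$\Sigma$, oriented so that $K=Nn+\beta$ with $\beta$ tangent to $\Sigma$ and $N>0$
off $\de\Sigma$. Let $\gamma$ be the induced metric, $k(X,Y)=g(\nabla_Xn,Y)$ the
second fundamental form, and $\nu$ the inner unit normal of $\de\Sigma$ in
$\Sigma$.

By \eqref{eq:EYM}, $\Ric(n,n)$ is the sum of the squares of the electric and
magnetic fields, so it is comparable to $|F|^2$ for large $r$. On the other hand
$\Ric=O(r^{-2-\tau})$ by (A2). Hence \eqref{eq:decay} holds with $\delta=\tau/2$.

The next lemma is the integral argument of Sudarsky and Wald \cite{SW2}, adapted
to our decay assumptions.

\begin{Lemma}\label{lem:SW}
Consider a Euclidean vector bundle over $\X$ with a metric connection $D$, a
two-form $\calF$ with values in it, and a section $\Psi$, all smooth along
$\Sigma$ up to the boundary. Assume that \eqref{eq:EYM} holds with $\calF$ in
place of $F$, and that
$$
\calF(\cdot,K)=D\Psi,\qquad \lim_{r\to\infty}|\Psi|=0,\qquad
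\int_{\de\Sigma}\la\Psi,\calF(\nu,n)\ra=0 .
$$
Then $k=0$, $\beta=0$ and $\calF(\cdot,K)=0$.
\end{Lemma}
\proof Let $E=\calF(\cdot,n)$, a one-form on $\Sigma$. The Killing equation, the
Codazzi equation with $\operatorname{tr}k=0$, and the Gauss law read
$$
\mathcal{L}_\beta\gamma=-2Nk,\qquad \dv k=\Ric(n,\cdot),\qquad D^iE_i=0 .
$$
On $\Sigma$ we have $D\Psi=NE+\calF(\cdot,\beta)$. So \eqref{eq:EYM} gives
$$
\Ric(n,\beta)=2\la E,\calF(\cdot,\beta)\ra=2\dv\la\Psi,E\ra-2N|E|^2 .
$$
Since $\dv(k(\beta,\cdot))=-N|k|^2+\Ric(n,\beta)$, we arrive at
\begin{equation}\label{eq:SW}
N\big(|k|^2+2|E|^2\big)=\dv\big(2\la\Psi,E\ra-k(\beta,\cdot)\big).
\end{equation}
For large $r$, both $|\calF|^2$ and $|F|^2$ are comparable to $\Ric(n,n)$. So $E$
and $D\Psi$ are square integrable. As $|\Psi|\to0$, Hardy's inequality along rays
yields, for large $R_1$,
$$
\int_{r>R_1}r^{-2}|\Psi|^2\,dx\le4\int_{r>R_1}|D\Psi|^2\,dx<\infty .
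$$
We multiply \eqref{eq:SW} by a cut-off function which falls from $1$ to $0$ across
$\{\rho<r<2\rho\}$, and we integrate. There is no contribution from $\de\Sigma$,
by assumption and because $\beta=0$ there. Since $k=O(r^{-1-\tau})$ and
$\beta=O(r^{-\tau})$, the right hand side is at most
$$
C\,\|r^{-1}\Psi\|_{L^2(r>\rho)}\,\|E\|_{L^2(r>\rho)}+C\rho^{1-2\tau},
$$
which tends to $0$ as $\rho\to\infty$. Hence $k=0$ and $E=0$.

Now $\beta=O_1(r^{-\tau})$ is a Killing field of $\gamma$, so
$|\nabla^2\beta|\le Cr^{-2-\tau}|\beta|$. Integrating twice from infinity, we get
$$
\sup_{r\ge\rho}|\beta|\le C\rho^{-\tau}\sup_{r\ge\rho}|\beta| .
$$
Thus $\beta$ vanishes for large $r$ and, being a Killing field, on all of
$\Sigma$. Finally $\calF(\cdot,K)=NE=0$ on $\Sigma$. The Ricci tensor is invariant
under the flow of $K$, and so is the form $\calF$ in both applications below; the
last conclusion then holds throughout $\X$.
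\QED

\noindent\textbf{Proof of Theorem \ref{th:sol}}\\
Let $\xi$ be given by Theorem \ref{th:red}. Since $\xi$ is parallel,
$\Psi=\Phi-\xi$ is again a potential of $K$, and $|\Psi|\to0$. As
$\de\Sigma=\emptyset$, Lemma \ref{lem:SW} applies to the invariant form $\calF=F$.
\QED

\section{Black holes}\label{S:bh}
It remains to control the boundary term in Lemma \ref{lem:SW}. We have not assumed
that $\Phi$ vanishes on $\de\Sigma$. We shall see that it agrees there with a
parallel section.

\subsection{Coordinates near the bifurcation surface}
Let $S$ be a component of $\de\Sigma$, with induced metric $\sigma$, and put
$\ell_\pm=(\nu\pm n)/\sqrt2$. The map
$$
(x_+,x_-,y)\mapsto\exp_y(x_+\ell_++x_-\ell_-),\qquad y\in S,
$$
parameterizes a neighbourhood of $S$, in which
\begin{equation}\label{eq:metric}
g=2\,dx_+dx_-+\sigma+O(|x_+|+|x_-|).
\end{equation}
Near $S$, the set $\Sigma\setminus S$ lies in the wedge
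$\mathcal{W}=\{x_+>0,\ x_->0\}$.

Since $K=0$ on $S$, the skew-symmetric endomorphism $\nabla K$ annihilates $TS$.
It therefore acts on the normal plane as an infinitesimal boost, with eigenvectors
$\ell_\pm$ and real eigenvalues $\pm\kappa$. Here $\kappa\ne0$ because
$K\not\equiv0$, and $\kappa$ is constant because $\nabla^2K=\Rm*K=0$ on $S$.
Isometries commute with the exponential map, so the flow of $K$ is
\begin{equation}\label{eq:boost}
(x_+,x_-,y)\mapsto(e^{\kappa t}x_+,e^{-\kappa t}x_-,y).
\end{equation}

\begin{Lemma}\label{lem:hor}
Assume {\rm(H)}. There is a parallel section $\xi_S$ over $\X$ such that
$|\Phi-\xi_S|\to0$ as $S$ is approached along $\Sigma$.
\end{Lemma}
\proof By \eqref{eq:sym} we have $D\Phi=0$ on $S$, so $\Phi|_S$ takes values in a
single orbit $\calO$. We define $\xi$ and $u$ near $S$ as in Lemma \ref{lem:lin}.
Then $\xi=\Phi$ on $S$. In any smooth local chart and gauge, \eqref{eq:lin2} gives
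\begin{equation}\label{eq:waveu}
|g^{\mu\nu}\de_\mu\de_\nu u|\le C\big(|u|+|\de u|\big).
\end{equation}

\noindent
{\bf Step 1:} {\it $u$ vanishes to infinite order on $S$.}\\
Otherwise there are $p\in S$ and a least $j\ge0$ such that $Z=D^ju(p)\ne0$. Let
$\Pi$ be the orthogonal projection on $\ker\ad\xi$, which is smooth.
Differentiating $\Pi u=0$ we find $\Pi Z=0$. Thus $Z$ is a tensor with values in
$\operatorname{im}\ad\Phi(p)$, and \eqref{eq:inv} at $p$ becomes
$$
\nabla K\cdot Z=[\Phi(p),Z].
$$
On the space of such tensors the operators $\nabla K\,\cdot$ and $\ad\Phi(p)$
commute. The first has real eigenvalues, and the second has non-zero imaginary
eigenvalues. Their difference is therefore invertible, and $Z=0$. This is a
contradiction.

\medskip\noindent
{\bf Step 2:} {\it $u$ vanishes to infinite order on $\de\mathcal{W}$ near $S$.}\\
The flow \eqref{eq:boost} takes $(x_+,x_-,y)\in\mathcal{W}$ to $(\rho,\rho,y)$,
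where $\rho^2=x_+x_-$. The two-form $u$ is invariant, so Step 1 gives, for every
$j$,
$$
|u(x_+,x_-,y)|\le\Big(\sqrt{x_+/x_-}+\sqrt{x_-/x_+}\Big)|u(\rho,\rho,y)|
\le C_j(x_+x_-)^j .
$$
Consequently the form $\tilde u$, equal to $u$ in $\mathcal{W}$ and to $0$
elsewhere, is smooth near $S$ and satisfies \eqref{eq:waveu}.

\medskip\noindent
{\bf Step 3:} {\it $\tilde u=0$ near $S$.}\\
We use the function $f=(x_++\e)(x_-+\e)$ of Ionescu and Klainerman \cite{IK}, with
$\e>0$ small. On the compact set $Q=\{x_\pm\ge0,\ f\le2\e^2\}$ we have
$x_\pm\le\e$. So by \eqref{eq:metric}
$$
g^{-1}(df,df)=2f+O(\e^3)>0,\qquad \nabla^2f(X,X)=2X^+X^-+O(\e)|X|^2 .
$$
If $df(X)=0$, then $X^-=-aX^+$ with $\frac12\le a\le2$, and so
$$
2X^+X^-\le-\tfrac12\big((X^+)^2+(X^-)^2\big).
$$
If $X$ is also null, then $2X^+X^-=-\sigma(X,X)+O(\e)|X|^2$. Adding these two
relations, we see that \eqref{eq:pc} holds on $Q$ for small $\e$.

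Suppose that the support of $\tilde u$ meets $\{f<2\e^2\}$. Let $p$ minimize $f$
on the intersection of this support with $Q$. Near $p$, the form $\tilde u$
vanishes on $\{f<f(p)\}$. Lemma \ref{lem:uc}, with $v=0$, shows that it vanishes
near $p$, which is absurd.

\medskip\noindent
{\bf Step 4:} {\it Conclusion.}\\
By Step 3 and \eqref{eq:lin1}, $\xi$ is parallel in $\mathcal{W}$ near $S$. Its
germ at a point of a thin collar of $S$ in $\Sigma\setminus S$ extends, by
Lemma \ref{lem:ext}, to a parallel section $\xi_S$ over $\X$. The collar is
connected, so $\xi_S=\xi$ on it. Since $\xi=\Phi$ on $S$, the lemma follows.
\QED

\subsection{Proof of Theorem \ref{th:bh}}
The sections $\xi_a$ in \eqref{eq:split} extend smoothly along $\Sigma$ to
$\de\Sigma$, by parallel transport. Let $\Phi^\perp$ be the component of $\Phi$
orthogonal to them. The splitting is parallel, so
$$
D^\mu F^\perp_{\mu\nu}=0,\qquad F^\perp(\cdot,K)=D\Phi^\perp .
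$$
By Theorem \ref{th:red} and Lemma \ref{lem:hor},
\begin{equation}\label{eq:bc}
\lim_{r\to\infty}|\Phi^\perp|=0,\qquad \Phi^\perp=0\quad\textrm{on }\de\Sigma .
\end{equation}

\noindent
{\bf Case 1: $A$ is irreducible.}\\
Here $F=F^\perp$ and $\Phi=\Phi^\perp$. Lemma \ref{lem:SW} and \eqref{eq:bc}
give (i).

\medskip\noindent
{\bf Case 2: $\de\Sigma$ is connected.}\\
Each $f_a$ is closed and coclosed. It is also $K$-invariant, because
$f_a(\cdot,K)=d\la\Phi,\xi_a\ra$. We apply to each $f_a$ its own duality rotation
$$
\tilde f_a=\cos\vartheta_a\,f_a+\sin\vartheta_a\,{*f_a},
$$
where the constant $\vartheta_a$ is chosen so that
$\int_{\de\Sigma}\tilde f_a(\nu,n)=0$. The form $\tilde f_a$ is again closed,
coclosed and invariant, and it has the same stress-energy tensor as $f_a$.

The one-form $\tilde f_a(\cdot,K)$ is closed and $\X$ is simply connected, so
$\tilde f_a(\cdot,K)=d\phi_a$. Since $d\phi_a=O(r^{-1-\delta})$, we may normalize
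$\phi_a$ to tend to $0$ at infinity. Since $K=0$ on the connected surface
$\de\Sigma$, the function $\phi_a$ is constant there. Hence
$$
\int_{\de\Sigma}\phi_a\,\tilde f_a(\nu,n)=0 .
$$
Together with \eqref{eq:bc}, this shows that Lemma \ref{lem:SW} applies to
$$
\calF=(F^\perp,\tilde f_1,\dots,\tilde f_m),\qquad
\Psi=(\Phi^\perp,\phi_1,\dots,\phi_m).
$$
The flow of $K$, lifted to the bundle, preserves $A$ and hence the space of
parallel sections, so $\calF$ is invariant. We conclude that the solution is
static, that $F^\perp(\cdot,K)=0$, and that $\tilde f_a(\cdot,K)=0$ for every $a$.
This proves (ii).
\QED

\subsection{Proof of Corollary \ref{cor:RN}}
Suppose that the solution is not purely magnetic. By Theorem \ref{th:bh} there is
a parallel unit section $\xi_1$. It commutes with $F$. The centralizer of a
non-zero element of $\mathfrak{su}(2)$ is the line which it spans, so
$F=f_1\xi_1$ and $(g,f_1)$ solves the Einstein--Maxwell equations.

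By Case 2 above, $g$ is static and $*\tilde f_1$ is purely electric. The
electrostatic potential of $*\tilde f_1$, normalized to vanish at infinity, solves
$\dv(N^{-1}d\phi)=0$. Comparison with $r^{-s}$ and interior estimates show that it
is $O_1(r^{-s})$ for every $s<1$. A static, asymptotically flat electrovacuum
exterior with a connected non-degenerate horizon is a Reissner--Nordstr\"om
exterior \cite{Ma}, \cite{Ch}. Undoing the duality rotation, we find that $f_1$ is
the Reissner--Nordstr\"om field, possibly with both electric and magnetic charge.
\QED

\end{document}
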